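\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb,xspace}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\slp}{\textsc{slp}\xspace}
\newcommand{\slps}{\textsc{slp}s\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{A short solution of the compressed word problem\\ in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Holt and Rees that groups hyperbolic
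relative to free abelian subgroups have polynomial time compressed word
problem. The proof extends to all parabolic subgroups that themselves have
polynomial time compressed word problem.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Holt, Lohrey and Schleimer \cite{HLS} found a polynomial time algorithm for the
compressed word problem of a hyperbolic group, and Holt and Rees \cite{HR}
developed that method to obtain the following theorem. We give a much shorter
proof of it.

\begin{theoremA}[Holt and Rees]\label{thm:main}
If a finitely generated group $G$ is hyperbolic relative to free abelian
subgroups, then there is a polynomial time algorithm for the compressed word
problem of $G$.
\end{theoremA}

The obvious algorithm works through the variables of the input straight-line
program, and for each rule $A\to BC$ builds a program for a normal form of $A$
out of those for $B$ and $C$. Each step can multiply the size of the programs
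by a constant, so this appears to take exponential time. In \cite{HLS,HR} the
growth is avoided by recording the steps symbolically in `tethered' programs
with cut operators, which must then be converted into ordinary programs by a
long case analysis.

Our observation is that the obvious algorithm works, provided that duplicate
variables are merged. We arrange that each step only cuts, joins and relabels
derivation trees. A counting argument then shows that, for an input with $n$
variables, the resulting trees have $O(n^4)$ distinct subtrees. We also treat
each parabolic element as a single letter. So we need no tethered programs, no
automatic structure, no special generating set, and no control over how a
program splits parabolic subwords.

The results that we quote are basic facts about relatively hyperbolic groups
from Osin \cite{Osin}, and Plandowski's equality test for compressed strings
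\cite{Pla}. We use no result of \cite{HLS} or \cite{HR}, and the hyperbolic
case is reproved along the way. We do borrow three ideas from those articles:
variables indexed by pairs of short group elements, binary search for the
centre of a triangle, and margins that grow linearly with the depth of the
program. The variable-by-variable scheme goes back to Lohrey's treatment of
free groups \cite{Loh06}. Our count is a coarse version of the standard count
of the subwords of a compressed string, as in \cite{CLL}.

Holt and Rees expected Theorem~\ref{thm:main} to hold for all abelian parabolic
subgroups, and left the virtually abelian case open. Our argument makes almost
no use of the structure of these subgroups, and one further paragraph gives the
following result, which we have not found in the literature.

\begin{theoremA}\label{thm:general}
Let $G$ be finitely generated and hyperbolic relative to subgroups $H_i$. If
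each $H_i$ has polynomial time compressed word problem, then so does $G$.
\end{theoremA}

The hypothesis holds for virtually nilpotent subgroups
\cite[Chapter 4]{Loh14}, so both of those cases are covered.

Section~\ref{sec:defs} fixes notation, and Sections~\ref{sec:relhyp}
and~\ref{sec:slps} contain the background on groups and on programs. In
Section~\ref{sec:geom} we prove a fellow traveller property, which is used in
Section~\ref{sec:constr} to multiply compressed normal forms. The subtrees are
counted in Section~\ref{sec:count}, and both theorems are deduced in
Section~\ref{sec:final}.

\section{Definitions and notation}\label{sec:defs}

\subsection{Words}
As in \cite{HR}, the letters of a word $w$ are $w[0],\ldots,w[|w|-1]$, the
subword $w[i]\cdots w[j-1]$ is written $w[i:j)$, and $w[:j)$ and $w[i:)$ denote
a prefix and a suffix. The empty word is $\epsilon$. The \emph{shortlex order}
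compares words first by length and then lexicographically, and the \emph{least}
word in a set is always taken in this order. We write $u=_Gv$ for equality in a
group $G$.

\subsection{Straight-line programs}
A \emph{straight-line program} (\slp) is a finite list of \emph{variables},
each with one rule. The rule for $A$ is either $A\to a$, where $a$ is a letter,
or $A\to BC$, where $B$ and $C$ precede $A$ in the list. The \emph{value}
$\val(A)$ is $a$ or $\val(B)\val(C)$, respectively. The value of the program is
that of its last variable, or $\epsilon$ if the list is empty. Its \emph{size}
is the number of variables, so a program of size $n$ has value of length at
most $2^n$. Programs with arbitrary right-hand sides can be brought into this
form in polynomial time \cite[Proposition 3.8]{Loh14}.

\subsection{The compressed word problem}
Fix a group $G$ and a finite inverse closed generating set $\Sigma$. The
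\emph{compressed word problem} is to decide, given an \slp $\cG$ over $\Sigma$,
whether $\val(\cG)=_G1$. We may assume that $1\notin\Sigma$.

\section{Relatively hyperbolic groups}\label{sec:relhyp}

From now on $G$ is hyperbolic relative to a finite collection of subgroups
$H_i$, in the sense of Osin \cite{Osin}, which is the sense used in \cite{HR}.
These \emph{parabolic} subgroups are finitely generated
\cite[Theorem 1.1]{Osin}. All constants depend only on $G$, $\Sigma$ and the
$H_i$.

\subsection{The graph $\hG$}
Let $\hS$ be the disjoint union of $\Sigma$ and the sets $H_i\setminus\{1\}$.
Henceforth all letters, words and \slps are over $\hS$. Let $\hG$ be the Cayley
graph of $G$ over $\hS$, with metric $d$. A path $p$ of length $|p|$ has
vertices $p(0),\ldots,p(|p|)=p_+$, which are elements of $G$. For geodesics
$p,q$ with $p(0)=q(0)$ we put
\[ (p,q):=\tfrac12\bigl(|p|+|q|-d(p_+,q_+)\bigr). \]
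The triangle inequality gives
\begin{equation}\label{eq:gromov}
|p|-d(p_+,q_+)\le (p,q)\le\min(|p|,|q|).
\end{equation}

Two edges are \emph{connected} if, for some $i$, both have labels in the part
$H_i\setminus\{1\}$ of $\hS$ and their vertices lie in one left coset of $H_i$.
An edge of a path is \emph{isolated} if it is not connected to the edge in any
other position of that path. We say that a path, or its label,
\emph{backtracks} if some edge is not isolated. Since cosets of $H_i$ have
diameter at most $1$, geodesics do not backtrack.

\begin{proposition}[Osin]\label{prop:osin}\leavevmode
\begin{enumerate}
\item[(i)] There is an integer $\delta\ge1$ such that, for all geodesics $p,q$
with $p(0)=q(0)$, we have $d(p(t),q(t))\le\delta$ whenever $0\le t\le(p,q)$.
\item[(ii)] For each $\ell$ there is a finite inverse closed set
$F_\ell\subseteq\hS$ that contains the label of every isolated edge of every
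closed path of length at most $\ell$.
\end{enumerate}
\end{proposition}

Part (i) is the hyperbolicity of $\hG$ \cite[Theorem 1.7]{Osin}, expressed by
thin triangles. For (ii), an isolated edge with label outside $\Sigma$ is an
isolated component in Osin's terminology. By \cite[Lemma 2.27]{Osin} (also
\cite[Lemma 2.7]{Osin07}), its label is a product of $O(\ell)$ elements of a
fixed finite subset of $G$.

\subsection{Fixing the normal form}\label{subsec:nf}
Fix a well-ordering of $\hS$. The \emph{normal form} $\nf(g)$ of $g\in G$ is
the least word that represents $g$. Normal forms label geodesics, their
subwords are normal forms, and $\nf(1)=\epsilon$.

Our algorithms start from the letters of the input and finitely many fixed
letters. They handle letters only by the following \emph{letter operations}:
finding the part of $\hS$ that contains a letter, comparing two letters,
inverting a letter, and multiplying two letters of the same $H_i$ (the result
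being a letter or $1$). We count each of these as one step.

When the $H_i$ are free abelian, this does not alter the meaning of polynomial
time. Store the elements of $H_i$ as integer vectors in binary. Put the letters
of $\Sigma$ first, and order the rest by $\ell^1$-norm, then by $i$, and then
lexicographically. A letter operation adds at most one bit to the longest
integer stored in a letter, so polynomially many of them take polynomial time.

\section{Background on straight-line programs}\label{sec:slps}

By a \emph{tree} we mean a finite rooted ordered tree, possibly empty, in which
each node has two children or none, and whose leaves are labelled by letters.
Its \emph{value} $\val(T)$ is the word spelled by the leaves, and its
\emph{shape} is what remains when the labels are forgotten. A tree is
determined by its shape and its value. The \emph{subtree} at a node consists of
that node and all its descendants, and the node \emph{spans} $[k:l)$ if the
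leaves of this subtree are in positions $k,\ldots,l-1$. We write $TT'$ for the
tree made by joining $T$ and $T'$ under a new root; if one of them is empty,
then $TT'$ is the other. Reading the rules of an \slp with this product, we
obtain its derivation tree $T$, and we call it an \slp \emph{for} $T$.

We cut a tree $T$ with value $w$ to a tree $T[:i)$ with value $w[:i)$ as
follows. It is empty if $i=0$, and it is $T$ if $i=|w|$. Otherwise $T=T'T''$,
where $T'$ has $m$ leaves, say, and $T[:i)$ is $T'[:i)$ if $i\le m$ and
$T'\bigl(T''[:i-m)\bigr)$ if $i>m$. The tree $T[i:)$ is defined symmetrically.
By induction we have:
\begin{itemize}
\item[$(*)$] Cutting does not increase height. Every node of $T[:i)$ that does
not span its last leaf, and every node of $T[i:)$ that does not span its first
leaf, is a node of $T$ with its subtree unchanged.
\end{itemize}

\begin{proposition}\label{prop:slp}
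Given \slps for trees $T$ and $T'$, and $i$ in binary, we can in polynomial
time
\begin{enumerate}
\item[(i)] compute $|\val(T)|$, \slps for $TT'$, $T[:i)$ and $T[i:)$, and an
\slp with value $\val(T)^{-1}$;
\item[(ii)] decide whether $\val(T)=\val(T')$ and, if not, which is the lesser;
\item[(iii)] compute an \slp for $T$ whose size is the number of distinct
subtrees of $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from the recursive definitions. The equality test in (ii) is
Plandowski's theorem \cite{Pla}; only finitely many letters occur, and they can
be coded by binary strings of equal length. For distinct words of the same
length, binary search over their prefixes finds the first position at which
they differ, and we compare the letters there.

For (iii), discard the variables that are not used in deriving $T$. Then run
through the list and, whenever a variable has the same right-hand side as an
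earlier one, replace it everywhere by the earlier one. By induction, the
remaining variables have distinct derivation trees, and these are the subtrees
of $T$.
\end{proof}

\section{The geometry of $\hG$}\label{sec:geom}

Put $K:=2\delta+2$, and let $D$ be the set of elements of $G$ represented by
words of length at most $\delta$ over $F_{2K+2\delta}$. It is finite and
inverse closed, and contains $1$. We fix such a word for each element of $D$.

Balls in $\hG$ may be infinite, but the next lemma allows us to use $D$ in
place of the ball of radius $\delta$. It is a variant of the fellow traveller
properties in \cite[Chapter 3]{Osin}, proved by the same method.

\begin{lemma}\label{lem:ft}
If $p,q$ are geodesics with $p(0)=q(0)$, then $p(t)^{-1}q(t)\in D$ for all
integers $t$ with $0\le t\le(p,q)-K$.
\end{lemma}
\begin{proof}
For each integer $s$ with $0\le s\le(p,q)$, choose a geodesic $r_s$ from $p(s)$
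to $q(s)$, so that $|r_s|\le\delta$. It is enough to show that each edge $e$ of
$r_t$ is isolated in a closed path of length at most $2K+2\delta$. Edges
labelled in $\Sigma$ are always isolated, so suppose that $e$ has its label in
$H_i$. Let $c$ be the distance from $p(0)$ to the coset of $H_i$ that contains
$e$. All vertices of this coset are at distance $c$ or $c+1$ from $p(0)$. So
the only edges of $p$ and $q$ that can be connected to $e$ are those from time
$c$ to time $c+1$.

Put $s:=t+K$ if $c<t$, and $s:=\max(0,t-K)$ if $c\ge t$. Consider the closed
path made of $r_t$, $r_s$ and the parts of $p$ and $q$ between times $s$ and
$t$. By the choice of $s$, no edge of those two parts is connected to $e$. Nor
is any other edge of the geodesic $r_t$. Finally, $r_s$ either has no edges or
lies at distance at least $K-2\delta=2$ from $r_t$. So $e$ is isolated.
\end{proof}

In the following corollary it is essential that the finite set
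$D^2=\{\alpha\beta:\alpha,\beta\in D\}$ does not depend on $r$.

\begin{corollary}\label{cor:quad}
Let $p,q$ be geodesics of length $m$ with $d(p(0),q(0))\le r$ and
$d(p_+,q_+)\le r$. Then there is an integer $\sigma$ with $|\sigma|\le r$ such
that $p(t)^{-1}q(t+\sigma)\in D^2$ whenever $r+K\le t\le m-r-K$.
\end{corollary}
\begin{proof}
Let $f$ be a geodesic from $p(0)$ to $q_+$, and put $\sigma:=m-|f|$, so that
$|\sigma|\le r$. By \eqref{eq:gromov} we have $(p,f)\ge m-r$, so
Lemma~\ref{lem:ft} gives $p(t)^{-1}f(t)\in D$. The reversed paths satisfy
$(\bar f,\bar q)\ge|f|-r$, so the same lemma at time $|f|-t$ gives
$f(t)^{-1}q(t+\sigma)\in D$.
\end{proof}

\section{Constructing \slps for normal forms}\label{sec:constr}

\subsection{Words of bounded length}
The first lemma is the only place where parabolic letters are multiplied. Its
proof uses familiar arguments about coset penetration; compare
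\cite{Farb,Osin}.

\begin{lemma}\label{lem:short}
For each fixed $\ell$, the normal form of a word $x$ with $|x|\le\ell$ can be
computed in a bounded number of steps.
\end{lemma}
\begin{proof}
Put $F:=F_{2\ell}$. A finite table records which words over $F$ of length at
most $2\ell$ represent $1$, and which element of each $H_i$, if any, they
represent.

We can remove backtracking from any word of length at most $2\ell$. Indeed, let
$ayb$ be a shortest subword whose first and last edges are connected, say with
$a,b\in H_i$. Then $y$ represents an element of $H_i$, so its path can be
closed by at most one edge labelled in $H_i$. By minimality every edge of $y$
is isolated in this closed path, so $y\in F^*$. Hence, as long as the word
backtracks, the table reveals a subword $ayb$ with $a,b$ and $y$ in one $H_i$,
and we can multiply it out to a letter or $\epsilon$. This happens at most
$2\ell$ times.

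A word of length at most $2\ell$ that represents $1$ and does not backtrack
lies in $F^*$. So we can now decide whether two words of length at most $\ell$
are equal in $G$. It remains to list a bounded number of candidates for
$z:=\nf(x)$.

We may assume that $x$ does not backtrack. Suppose that $z=z_1cz_2$ with a
letter $c\notin F$. The edge of $c$ is not isolated in the closed path labelled
$zx^{-1}$, so it is connected to an edge of $x$. Thus $x=x_1ax_2$ and $c=hah'$,
where $a$, $c$, $h:=z_1^{-1}x_1$ and $h':=x_2z_2^{-1}$ lie in one $H_i$. If
$h\ne1$, then its edge is isolated in the closed path labelled $z_1hx_1^{-1}$,
because neither $x$ nor $z$ backtracks. So $h\in F\cup\{1\}$, and likewise
$h'\in F\cup\{1\}$. This leaves boundedly many possibilities for each letter of
$z$. We test all words of length at most $\ell$ in these letters, and take the
least that is equal to $x$ in $G$.
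\end{proof}

\subsection{Relabelling a tree}

\begin{definition}
Let $x,y$ be words of the same length $m$, and let $\alpha,\beta\in D$. We say
that $y$ \emph{tracks} $x$ \emph{from $\alpha$ to $\beta$} if there are
$\alpha=\alpha_0,\alpha_1,\ldots,\alpha_m=\beta$ in $D$ with
$y[t]=_G\alpha_t^{-1}x[t]\,\alpha_{t+1}$ for $0\le t<m$. The least such $y$, if
there is one, is denoted by $x^{\alpha,\beta}$.
\end{definition}

Equivalently, $x$ and $y$ label paths $p$ and $q$ with
$p(t)^{-1}q(t)=\alpha_t\in D$ for all $t$. Every such $y$ represents
$\alpha^{-1}x\beta$. So \emph{a normal form that tracks $x$ from $\alpha$ to
$\beta$ is equal to $x^{\alpha,\beta}$}. If $T$ is a tree with value $x$, then
we write $T^{\alpha,\beta}$ for the tree of the same shape with value
$x^{\alpha,\beta}$.

\begin{lemma}\label{lem:relabel}
Given an \slp for $T$ and $\alpha,\beta\in D$, we can in polynomial time decide
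whether $T^{\alpha,\beta}$ is defined and, if so, compute an \slp for it.
\end{lemma}
\begin{proof}
If $T$ is empty, then the condition is $\alpha=\beta$. Otherwise we take the
variables $A$ in order, and create a variable $A^{\alpha,\beta}$ with value
$\val(A)^{\alpha,\beta}$ for every pair $\alpha,\beta$ for which this word is
defined.

If $A\to a$, then it is defined exactly when $\nf(\alpha^{-1}a\beta)$ is a
single letter, and it is that letter; we use Lemma~\ref{lem:short}. If
$A\to BC$, then a word tracks $\val(A)$ from $\alpha$ to $\beta$ exactly when,
for some $\gamma\in D$, it is the product of a word tracking $\val(B)$ from
$\alpha$ to $\gamma$ and a word tracking $\val(C)$ from $\gamma$ to $\beta$. So
among the rules
\[ A^{\alpha,\beta}\to B^{\alpha,\gamma}C^{\gamma,\beta}\qquad(\gamma\in D) \]
whose right-hand sides exist, if any, we select one of least value, using
Proposition~\ref{prop:slp}\,(ii). At most $|D|^2$ variables are created for
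each $A$.
\end{proof}

\subsection{Multiplying normal forms}
Put $L:=4K+2+3\delta$.

\begin{proposition}\label{prop:mult}
Given \slps for trees $U,V$ whose values $u,v$ are normal forms, we can compute
in polynomial time an \slp for a tree $(W_1W_2)W_3$ with value $\nf(uv)$, where
\[ W_1=U[:i)^{1,\alpha},\qquad |\val(W_2)|\le L,\qquad W_3=V[j:)^{\beta,1} \]
for some integers $i,j$ and some $\alpha,\beta\in D$.
\end{proposition}
\begin{proof}
Let $w:=\nf(uv)$ and $c:=\frac12(|u|+|v|-|w|)$. In the geodesic triangle with
sides labelled $u,v,w$, the quantity $(p,q)$ is $c$ at the corner between $u$
and $v$. It is $|u|-c$ at the start of $w$, and $|v|-c$ at the end of $w$.

We first find how much of $u$ and $v$ cancels. Let $m:=\min(|u|,|v|)\ge c$, and
call $t\in\{0,\ldots,m\}$ \emph{good} if
\[ v[:t)=\bigl(u^{-1}[:t)\bigr)^{1,\eta}\quad\text{for some }\eta\in D. \]
In that case $u[|u|-t:)\,v[:t)=_G\eta$. We can test whether $t$ is good, and
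find $\eta$, in polynomial time by Lemma~\ref{lem:relabel} and
Proposition~\ref{prop:slp}. Clearly $0$ is good. So is every $t\le c-K$, by
Lemma~\ref{lem:ft}, since $v[:t)$ is a normal form.

If $m$ is good, put $t:=m$. Otherwise, by repeatedly halving an interval whose
left end is good and whose right end is not, find a good $t$ such that $t+1$ is
not good. In both cases $t+1>c-K$, so $s:=t+2K+1$ exceeds $c+K$. Put
\[ i:=\max(0,|u|-s),\qquad j:=\min(|v|,s),\qquad
   x:=u[i:|u|-t)\;\eta\;v[t:j). \]
Then $uv=_Gu[:i)\,x\,v[j:)$ and $|x|\le L-2\delta$. Hence each of the words
\begin{equation}\label{eq:cand}
u[:i)^{1,\alpha}\;\nf(\alpha^{-1}x\beta)\;v[j:)^{\beta,1}
\qquad(\alpha,\beta\in D)
\end{equation}
that is defined represents $uv$, and its middle factor has length at most $L$.

We claim that $w$ is one of these words. We have $i\le|u|-c$ and
$|v|-j\le|v|-c$, so we can write $w=w_1w_2w_3$ with $|w_1|=i$ and
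$|w_3|=|v|-j$. Either $i=0$ or $i\le|u|-c-K$, so by Lemma~\ref{lem:ft} the word
$w_1$ tracks $u[:i)$ from $1$ to some $\alpha$. In the same way, working from
the end of $w$, the word $w_3$ tracks $v[j:)$ from some $\beta$ to $1$. It
follows that $w_2=_G\alpha^{-1}x\beta$. Since $w_1,w_2,w_3$ are normal forms,
this proves the claim.

So $w$ is the least of the at most $|D|^2$ words \eqref{eq:cand}. We compute
\slps for the corresponding trees by Lemmas~\ref{lem:short}
and~\ref{lem:relabel}, giving the middle factor any shape, and select one of
least value by Proposition~\ref{prop:slp}\,(ii).
\end{proof}

\section{Counting subtrees}\label{sec:count}

Let $\cG$ be an \slp over $\Sigma$ of size $n\ge1$. For each of its variables
$A$ we define a tree $T_A$ with value $w_A:=\nf(\val(A))$. If $A\to a$, then
$T_A$ is a single leaf. If $A\to BC$, then $T_A=(W_1W_2)W_3$ is a tree given by
Proposition~\ref{prop:mult} with $U=T_B$ and $V=T_C$.

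A subtree may be relabelled nearly $n$ times on its way into $T_A$. The point
of the next proof is that, by Corollary~\ref{cor:quad}, all of these
relabellings together have only $O(n)$ possible outcomes, as long as the
subtree stays away from the cuts.

\begin{proposition}\label{prop:count}
Each tree $T_A$ has $O(n^4)$ distinct subtrees.
\end{proposition}
\begin{proof}
By $(*)$ and induction, the trees $T_A$ have height at most $L+2n$. So each
leaf is spanned by $O(n)$ nodes.

Put $R:=n\delta+K$. Call a node of $T_A$ that spans $[k:l)$ \emph{inner} if
$R\le k$ and $l+R\le|w_A|$, and in that case call $w_A[k-R:l+R)$ its
\emph{window}. A node that is not inner spans one of the first $R$ or last $R$
leaves, so $T_A$ has only $O(n^2)$ such nodes. It remains to count the subtrees
at inner nodes.

If $T_A$ has an inner node, then it is not a single leaf, so $A\to BC$ and
$T_A=(W_1W_2)W_3$. Call an inner node \emph{central} if the positions of its
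window do not all lie in $W_1$ and do not all lie in $W_3$. If $W_2$ occupies
the positions $[i:i')$, then this means that $l>i-R$ and $k<i'+R$. So a central
node spans one of the at most $2R+L$ leaves with positions in $[i-R:i'+R)$.
Hence the $n$ trees have $O(n^3)$ central nodes altogether.

Let $\nu$ be an inner node of $T_A$ that is not central, and suppose that its
window lies in $W_1=T_B[:i)^{1,\alpha}$. Then $\nu$ is a node of $W_1$ that
does not span its last leaf. By $(*)$, there is a node $\nu'$ of $T_B$ with the
same span, whose subtree has the same shape. This node is inner, because
$l+R\le i\le|w_B|$, and the window of $\nu$ tracks the window of $\nu'$. If the
window of $\nu$ lies in $W_3$, then symmetrically we obtain an inner node
$\nu'$ of $T_C$, whose subtree has the same shape and whose window is tracked
by that of $\nu$.

Each such move leads to an earlier variable. So from any inner node $\nu$ we
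reach a central node $\mu$ in fewer than $n$ moves, and the subtrees at $\nu$
and $\mu$ have the same shape. Let $y$ be the window of $\mu$, and let $m$ be
its length. Elements of $D$ have length at most $\delta$, so the windows of
$\nu$ and $\mu$ label geodesics $p$ and $q$ of length $m$ with
$d(p(t),q(t))\le n\delta$ for all $t$. The value of the subtree at $\nu$ is the
normal form of $p(R)^{-1}p(m-R)$. By Corollary~\ref{cor:quad}, applied with
$r=n\delta$ at $t=R$ and $t=m-R$, this value is
\[ \nf\bigl(\,g\;y[R+\sigma:m-R+\sigma)\;h^{-1}\bigr) \]
for some $g,h\in D^2$ and some integer $\sigma$ with $|\sigma|\le n\delta$.

Thus both the shape and the value of the subtree at $\nu$ are determined by
$(\mu,\sigma,g,h)$. There are $O(n^3)\cdot(2n\delta+1)\cdot|D|^4=O(n^4)$
possibilities.
\end{proof}

\section{Completing the proofs}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
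Let the input $\cG$ have size $n\ge1$. Take its variables $A$ in order, compute
an \slp for $T_A$ by Lemma~\ref{lem:short} or Proposition~\ref{prop:mult}, and
reduce it by Proposition~\ref{prop:slp}\,(iii). Reduction does not change the
tree, so by Proposition~\ref{prop:count} each reduced \slp has size $O(n^4)$.
Hence each of the $n$ stages has input of size $O(n^4)$, and takes a number of
steps that is polynomial in $n$. Finally, $\val(\cG)=_G1$ if and only if the
tree of the last variable is empty. By Section~\ref{subsec:nf}, this is a
polynomial time algorithm when the $H_i$ are free abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use the same algorithm, and need only implement the letter operations. Store
the letters from $H_i$, and their inverses, as variables of one growing \slp
over a finite generating set of $H_i$. A multiplication adds two variables.
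Equality with $1$ or with another letter is an instance of the compressed word
problem of $H_i$. To compare letters, keep a list of the distinct letters in
the order in which they are first met, and compare their positions in it. At
any moment, the answers given so far agree with every well-ordering of $\hS$
that begins with the current list. The tables in the algorithm, and the
polynomial bound on its number of steps, do not depend on the well-ordering. So
it halts within that bound with the correct answer. In particular the stored
\slps have polynomial size, and each letter operation takes polynomial time.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CLL} M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran,
A. Sahai and A. Shelat, The smallest grammar problem,
\emph{IEEE Trans. Inform. Theory} 51 (2005), 2554--2576.

\bibitem{Farb} B. Farb, Relatively hyperbolic groups,
\emph{Geom. Funct. Anal.} 8 (1998), 810--840.

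\bibitem{HLS} D. Holt, M. Lohrey and S. Schleimer, Compressed decision problems
in hyperbolic groups, \emph{Groups Geom. Dyn.} 18 (2024), 1233--1273.

\bibitem{HR} D. Holt and S. Rees, The compressed word problem in relatively
hyperbolic groups, \emph{J. Algebra} 607 (2022), 305--343; arXiv:2005.13917.

\bibitem{Loh06} M. Lohrey, Word problems and membership problems on compressed
words, \emph{SIAM J. Comput.} 35 (2006), 1210--1240.

\bibitem{Loh14} M. Lohrey, \emph{The Compressed Word Problem for Groups},
SpringerBriefs in Mathematics, Springer, 2014.

\bibitem{Osin} D.\,V. Osin, Relatively hyperbolic groups: intrinsic geometry,
algebraic properties, and algorithmic problems,
\emph{Mem. Amer. Math. Soc.} 179 (2006), no.~843.

\bibitem{Osin07} D.\,V. Osin, Peripheral fillings of relatively hyperbolic
groups, \emph{Invent. Math.} 167 (2007), 295--326; arXiv:math/0510195.

\bibitem{Pla} W. Plandowski, Testing equivalence of morphisms on context-free
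languages, in \emph{Algorithms -- ESA '94}, Lecture Notes in Comput. Sci. 855,
Springer, 1994, 460--470.

\end{thebibliography}
\end{document}
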